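\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\kx}{\KK^*}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Znn}{\Zset_{\ge 0}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lex}{le}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Unipotent automorphisms of quantum nilpotent algebras]
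{Unipotent automorphisms of quantum nilpotent algebras via conjugation by one generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iterated Ore extensions, CGL extensions, unipotent automorphisms, normal elements, associated graded algebras}
\subjclass[2020]{Primary 16W20; Secondary 16S36, 16T20, 16W50, 17B37}

\begin{abstract}
A theorem of Goodearl and Yakimov states that the unipotent automorphisms of a connected graded, saturated, symmetric CGL extension fix its core pointwise. We prove this directly from the definition of these algebras, without quantum tori or unique factorization. The argument diagonalizes conjugation by one generator and passes to an associated graded algebra in which a power of that generator is normal. It also shows that the saturation hypothesis is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The subject of this paper is the rigidity of \emph{quantum nilpotent algebras}, or Cauchon--Goodearl--Letzter (CGL) extensions. These are iterated Ore extensions with a suitable torus action. Quantum matrix algebras and quantum Schubert cell algebras are the standard examples. When such an algebra is connected graded, the main obstacle to finding its automorphism group is to control the \emph{unipotent} automorphisms, which change each homogeneous element only by terms of higher degree.

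After earlier work on special cases, including \cite{AC,LL1}, Yakimov overcame this obstacle for $\mathcal U_q^+(\mathfrak g)$ and for square quantum matrices, and so proved the Andruskiewitsch--Dumas and Launois--Lenagan conjectures \cite{Y-AD,Y-LL}. Goodearl and Yakimov then obtained the general result \cite[Theorem 4.2]{GY}: a unipotent automorphism of a symmetric saturated CGL extension is the identity on a large subalgebra, the core, and it multiplies each remaining generator by a central fraction. Later computations of automorphism groups \cite{JM,Jin} rely on this theorem. (The formula for the Nakayama automorphism in \cite{GY} is an independent result, which we do not discuss.)

The proof in \cite{GY} is the only one we know of. It uses unique factorization \cite{LLR} and the classification of homogeneous prime elements \cite{GY-UFD} to embed the algebra in a family of quantum tori. The automorphism is extended to completions of these tori, where the rigidity theorem of \cite{Y-AD} applies. The resulting central factors are removed with the help of the description of the maximal torus and the separation of variables theorem of \cite{GY-UFD}.

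We give a proof that uses none of these results. Its only prerequisites are the basic properties of Ore extensions and their division rings of fractions. The idea is as follows. For a \emph{normal} homogeneous element $y$, a comparison of degrees shows that a unipotent automorphism sends $y$ to a central multiple of $y$. If conjugation by $y$ is merely diagonalizable, its eigenvalues define a second grading on $R[y^{-1}]$. Combining the two gradings, we obtain a filtration of $R$ in whose associated graded algebra $y$ is normal, and the same comparison applies there (Proposition \ref{pconj}). We take for $y$ a power of a generator, and remove the central factor by one commutator identity. Passing to a power also disposes of any torsion among the eigenvalues. For this reason Theorem \ref{tmain} needs no saturation hypothesis.

Several ingredients have precedents. The plan of first producing central factors and then removing them is that of \cite{Y-AD,GY}. Tilting a grading until new terms reach the initial form is a Newton polygon argument in the tradition of Dixmier \cite{Di}, and it corresponds to the restriction to extremal rays in \cite{Y-AD}. The diagonalization of conjugation by a generator is the linear algebra behind Cauchon's deleting derivations \cite{Ca}. Degree arguments with normal elements are standard in the subject, cf.~\cite{AC,LL1}, and a grading by conjugation eigenvalues is used for quantum Grassmannians in \cite{LL2}. To our knowledge, the reduction to the normal case in Proposition \ref{pconj} is new.
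\medskip

The base field $\KK$ is arbitrary, and all maps are $\KK$-linear. In an Ore extension $B[x;\sig,\de]$, the map $\sig$ is an automorphism and $xb=\sig(b)x+\de(b)$ for $b\in B$. We write $[j,k]$ for the set of integers $i$ with $j\le i\le k$. When an Ore domain $R$ is under discussion, $Z$ denotes the center of its division ring of fractions $\Fract(R)$.

\section{Symmetric CGL extensions}
\label{sCGL}

This section recalls the definitions and draws two elementary consequences from them.

\subsection{CGL extensions}
Consider an iterated Ore extension
$$
R=\KK[x_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N].
$$
It is a noetherian domain with basis $x^m:=x_1^{m_1}\cdots x_N^{m_N}$, $m\in\Znn^N$. An element \emph{involves} $x_i$ if its expansion contains some $x^m$ with $m_i>0$. Let $R_{[j,k]}$ be the unital subalgebra generated by the $x_i$ with $i\in[j,k]$.

\begin{definition}[\cite{LLR,GY}]
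\label{dCGL}
Suppose that a $\KK$-torus $\HH$ acts rationally on $R$ by algebra automorphisms, with $x_1,\dots,x_N$ as eigenvectors. Then $R$ is a \emph{CGL extension} if the following hold.
\begin{enumerate}
\item[(i)] Each $\de_k$ is locally nilpotent.
\item[(ii)] For each $k\in[1,N]$, some $h_k\in\HH$ acts on $R_{[1,k-1]}$ as $\sig_k$ and on $x_k$ by a scalar $\la_k$ which is not a root of unity.
\end{enumerate}
For $j<k$, write $\sig_k(x_j)=\la_{kj}x_j$ and $\la_{jk}:=\la_{kj}^{-1}$. Put $\la_{kk}:=1$. The CGL extension is \emph{symmetric} if, in addition, the following hold.
\begin{enumerate}
\item[(iii)] For $j<k$, the element $Q_{kj}:=x_kx_j-\la_{kj}x_jx_k$ lies in $R_{[j+1,k-1]}$.
\item[(iv)] For each $k\in[1,N]$, some $h_k^*\in\HH$ acts on every $x_j$ with $j>k$ by $\la_{kj}$, and on $x_k$ by a scalar $\la_k^*$ which is not a root of unity.
\end{enumerate}
\end{definition}

For the rest of this section, $R$ is a symmetric CGL extension. By (iii), $\de_k$ preserves $R_{[j,k-1]}$, so the elements of $R_{[j,k]}$ involve only $x_j,\dots,x_k$.

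\subsection{Leading exponents}
\label{slead}
Order $\Znn^N$ lexicographically, starting from the last coordinate. This is a well-ordering. For $0\ne a\in R$, let $\lex(a)$ be the largest exponent occurring in $a$. Induction on $N$ shows that the leading term of $x^mx^n$ is $\bigl(\prod_{k>j}\la_{kj}^{m_kn_j}\bigr)x^{m+n}$. Writing $\sim$ for equality of leading terms, we get
\begin{equation}
\label{lead}
\lex(ab)=\lex(a)+\lex(b),\qquad ab\sim\Om(\lex(a),\lex(b))\,ba,
\end{equation}
where $\Om(m,n):=\prod_{k,j}\la_{kj}^{m_kn_j}$ for $m,n\in\Zset^N$. Denote the standard basis of $\Zset^N$ by $e_1,\dots,e_N$.

\begin{lemma}
\label{llead}
{\rm(a)} Let $b,g\in R$, where $b$ is nonzero and does not involve $x_k$. If $gb\in x_kR$, then $g\in x_kR$.

{\rm(b)} Let $x^m$, $m\in M$, be finitely many distinct monomials with the same $\HH$-eigenvalue. If elements $d_m\in R\cap Zx^m$ have sum zero, then all of them are zero.
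\end{lemma}

\begin{proof}
(a) If $g\ne0$, then $\lex(g)_k>0$ by \eqref{lead}. Cancel the leading term of $g$ with a scalar multiple of $x_kx^{\lex(g)-e_k}$, and use induction on $\lex(g)$.

(b) Let $k\in[1,N]$. Since $d_m\in Zx^m$, we have $d_mx^m=x^md_m$ and $d_mx_kx^m=x^mx_kd_m$. If $d_m\neq0$, moving $x_k$ to the left on both sides of the second identity by \eqref{lead} gives $\Om(\lex(d_m),e_k)=\Om(m,e_k)$.

Suppose that not all $d_m$ vanish. Then two nonzero ones, $d_m$ and $d_{m'}$ with $m \ne m'$, share a leading exponent. Hence $f:=m-m'$ satisfies $\Om(e_k,f)=1$ for all $k$. Take the largest $k$ with $f_k\ne0$. Since $x^m$ and $x^{m'}$ have the same $h_k$-eigenvalue,
$$
1=\la_k^{f_k}\prod_{j<k}\la_{kj}^{f_j}=\la_k^{f_k}\,\Om(e_k,f)=\la_k^{f_k}.
$$
This is impossible, because $\la_k$ is not a root of unity.
\end{proof}

As in \cite{GY}, set
$$
P_x(R):=\{i\in[1,N]\mid x_ix_j=\la_{ij}x_jx_i,\ \forall j\in[1,N]\}.
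$$
Equivalently, $i\in P_x(R)$ when $x_i$ is \emph{prime}, meaning that $x_iR=Rx_i$ and $R/x_iR$ is a domain. Indeed, for $i\in P_x(R)$ the ideal $x_iR=Rx_i$ is spanned by the monomials involving $x_i$, and the quotient is a domain by Lemma \ref{llead}(a). Conversely, if $x_iR=Rx_i$, then $x_ix_j-\la_{ij}x_jx_i$ lies in $x_iR$ without involving $x_i$, so it is zero by \eqref{lead}.

\subsection{Iterated commutators}
The next lemma is a form of the quantum Serre relations.

\begin{lemma}
\label{lserre}
Let $j\ne k$. There exist a non-root of unity $q\in\kx$ and nonzero $\HH$-eigenvectors $b_0=x_j,b_1,\dots,b_r$ not involving $x_k$ such that, with $b_{r+1}:=0$,
\begin{equation}
\label{serre}
x_kb_i-\la_{kj}q^i\,b_ix_k=b_{i+1},\quad\forall i\in[0,r].
\end{equation}
\end{lemma}

\begin{proof}
Let $(h,q,S)$ be $(h_k,\la_k,R_{[1,k-1]})$ if $j<k$, and $(h_k^*,\la_k^*,R_{[k+1,N]})$ if $j>k$. Consider the skew derivation $\de(a):=x_ka-(h\cdot a)x_k$ of $R$, and put $b_i:=\de^i(x_j)$. Each $b_i$ is zero or an $\HH$-eigenvector, and $h\cdot b_i=\la_{kj}q^ib_i$. This gives the recursion \eqref{serre}.

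For $x_l\in S$, Definition \ref{dCGL}(iii) shows that $\de(x_l)=x_kx_l-\la_{kl}x_lx_k$ is a polynomial in the generators with indices strictly between $l$ and $k$. In particular $\de(S)\subseteq S$, so no $b_i$ involves $x_k$. For $\HH$-eigenvectors $a$ and $b$, the element $\de^n(ab)$ is a linear combination of the products $\de^i(a)\de^{n-i}(b)$. So if powers of $\de$ kill $a$ and $b$, then a power of $\de$ kills $ab$. By induction on $|l-k|$, each $x_l\in S$ is killed by a power of $\de$. Thus $b_i=0$ for large $i$.
\end{proof}

\section{Conjugation in graded domains}
\label{sconj}

Here we prove the key step. It concerns arbitrary graded Ore domains and does not depend on Section \ref{sCGL}.

\subsection{Normal elements}
Let $R=\bigoplus_{d\ge0}R^d$ be a graded domain which is \emph{connected}, that is, $R^0=\KK$. Write $R^{\ge d}:=\bigoplus_{i\ge d}R^i$.

\begin{definition}
An automorphism $\psi$ of $R$ is \emph{unipotent} if $\psi(a)-a\in R^{\ge d+1}$ whenever $a\in R^d$.
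\end{definition}

Equivalently, $a$ and $\psi(a)$ have the same lowest component for all $a\ne0$. Hence $\psi^{-1}$ is unipotent too. Since top degrees add under multiplication,
\begin{equation}
\label{factor}
\psi(c_1\cdots c_n)=c_1\cdots c_n\ \implies\ \psi(c_i)=c_i,\ \ \forall i\in[1,n],
\end{equation}
for all nonzero homogeneous $c_1,\dots,c_n\in R$.

\begin{lemma}
\label{lnormal}
Let $y$ be a nonzero homogeneous normal element of a $\Zset$-graded domain $G$, and define $\theta\in\Aut(G)$ by $ya=\theta(a)y$. Let $\Psi$ be an automorphism of $G$ such that the lowest component of $\Psi(y)$ is $y$. Then $\Psi\theta=\theta\Psi$, and $\Psi(y)a=\theta(a)\Psi(y)$ for all $a\in G$.
\end{lemma}

\begin{proof}
With $\theta':=\Psi\theta\Psi^{-1}$, we have $\Psi(y)a=\theta'(a)\Psi(y)$ for all $a$. Let $a\neq 0$ be homogeneous. Comparing lowest and highest degrees on the two sides shows that $\theta'(a)$ is homogeneous. The lowest components then give $ya=\theta'(a)y$. Thus $\theta'=\theta$.
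\end{proof}

\subsection{Elements with diagonalizable conjugation}

\begin{proposition}
\label{pconj}
Let $R$ be a connected graded Ore domain, and let $y,u_1,\dots,u_s$ be nonzero homogeneous elements of $R$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $yu_l=\mu_lu_ly$ for scalars $\mu_l$ which generate a torsionfree subgroup $\Gamma$ of $\kx$.
\item[\rm(b)] $R$ lies in the subalgebra $B$ of $\Fract(R)$ generated by $y^{\pm1},u_1,\dots,u_s$.
\end{enumerate}
Then $\psi(y)\in Zy$ for every unipotent automorphism $\psi$ of $R$.
\end{proposition}

\begin{proof}
Put $u_0:=y$ and $\mu_0:=1$, and let $A\subseteq R$ be the subalgebra generated by $u_0,\dots,u_s$. By (a), $B=\bigcup_{n\ge0}Ay^{-n}$. So the grading of $R$ extends to $B$, and $\theta:=y(-)y^{-1}$ is a diagonalizable graded automorphism of $B$. Hence $B$ is graded by $\Zset\times\Gamma$. We call the two coordinates the \emph{degree} and the \emph{eigenvalue}.

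It suffices to prove that
\begin{equation}
\label{claim}
\theta(\psi(u_l))=\mu_l\psi(u_l),\quad\forall l\in[0,s].
\end{equation}
Indeed, the conjugations by $y$ and by $\psi(y)$ then agree on the elements $\psi(u_l)$. These generate $\Fract(R)$ as a division algebra, because the $u_l$ do, and so $y^{-1}\psi(y)\in Z$. Suppose that \eqref{claim} fails.
\smallskip

\emph{Step 1: Choice of a weight.} Every nonzero bihomogeneous component of $\psi^{\pm1}(u_l)-u_l$ has bidegree $(\deg u_l+d,\,\mu_l\ga)$ with $d>0$ and $\ga\in\Gamma$. Let $D$ be the finite set of pairs $(d,\ga)$ arising from all $l$ and both signs. By assumption, $\ga\ne1$ for one of them. As $\Gamma$ is free abelian of finite rank, there is an injective homomorphism $\phi:\Gamma\to(\Rset,+)$. Multiplying $\phi$ by a nonzero real number, we arrange that
\begin{equation}
\label{max}
\max\{\phi(\ga)/d\mid(d,\ga)\in D\}=1.
\end{equation}
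Give the elements of $B$ of bidegree $(i,\mu)$ the \emph{weight} $i-\phi(\mu)$. Since $\phi$ is injective, any two of degree, eigenvalue and weight determine the third.

For $0\ne b\in B$, let $v(b)$ be the least weight occurring in $b$, and let $\ini(b)$ be the part of $b$ of that weight. As $B$ is a domain, $v(bc)=v(b)+v(c)$ and $\ini(bc)=\ini(b)\ini(c)$. Condition \eqref{max} says that
\begin{align}
v(\psi^{\pm1}(u_l))&=v(u_l)&&\text{for all }l,\label{same}\\
\ini(\psi^{\ep}(u_t))&\ne u_t&&\text{for some }t\in[0,s]\text{ and some }\ep\in\{\pm1\}.\label{edge}
\end{align}

\emph{Step 2: The associated graded algebra.} A nonzero $a\in A$ is a linear combination of words in the $u_l$ of weight at least $v(a)$. So $v(\psi^{\pm1}(a))\ge v(a)$ by \eqref{same}. The same inequalities hold for all nonzero $a\in R$, because $ay^n\in A$ for some $n$ and $v(\psi^{\pm1}(y))=v(y)$. Using both signs, we see that $\psi$ and $\psi^{-1}$ preserve $v$ on $R$.

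The associated graded algebra of $R$ for the filtration by $v$ is the subalgebra
$$
G:=\operatorname{span}_\KK\{\ini(a)\mid 0\ne a\in R\}
$$
of $B$. It contains each $u_l=\ini(u_l)$. Since $\psi^\ep$ and its inverse preserve the filtration, there is an automorphism $\Psi$ of $G$ with $\Psi(\ini(a))=\ini(\psi^\ep(a))$ for all $0\ne a\in R$.
\smallskip

\emph{Step 3: The element $y$ is normal in $G$.} Since $R$ is graded by degree, $G$ is spanned by the elements $\ini(a)$ with $a$ in some $R^d$. Each of these has a single degree and a single weight, hence a single eigenvalue. Therefore $G$ is graded by degree and $\theta(G)=G$. In particular, $y$ is normal in $G$.

By \eqref{same} and unipotence, the component of $\Psi(y)$ of lowest degree is $y$. So $\Psi$ commutes with $\theta$, by Lemma \ref{lnormal}. Consequently $\Psi(u_t)=\ini(\psi^\ep(u_t))$ has the same eigenvalue as $u_t$. It also has the same weight, and thus the same degree. But the part of $\psi^\ep(u_t)$ in that degree is $u_t$. Hence $\ini(\psi^\ep(u_t))=u_t$, contrary to \eqref{edge}.
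\end{proof}

\section{Unipotent automorphisms}
\label{sAut}

We now state the theorem, illustrate it with a family containing algebras that are not saturated, and give the proof.

\subsection{The core and the main theorem}
Let $R$ be a symmetric CGL extension. We use the notation of \cite[\S4.1]{GY}. The set $F_x(R)$ consists of the $i\in P_x(R)$ such that no $Q_{kj}$ with $j<k$ and $j,k\notin P_x(R)$ involves $x_i$. Its complement in $[1,N]$ is $C_x(R)$, and the $x_k$ with $k\in C_x(R)$ generate the \emph{core} $\CC(R)$. The multiplicative set generated by the prime $\HH$-eigenvectors of $R$ is denoted $E(R)$. It consists of normal elements, so it is an Ore set. By \S\ref{slead}, it contains $x_i$ for $i\in P_x(R)$.

A homomorphism $\pi$ from the character group $X(\HH)$ to $\Zset$ defines a grading of $R$, in which the $\HH$-eigenvectors of eigenvalue $\chi$ have degree $\pi(\chi)$.

\begin{theorem}
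\label{tmain}
Let $R$ be a symmetric CGL extension, with a connected grading defined by a homomorphism $\pi:X(\HH)\to\Zset$. Let $\psi$ be a unipotent automorphism of $R$. Then $\psi$ fixes $\CC(R)$ pointwise. More precisely,
\begin{align*}
\psi(x_k)&=x_k,&&\forall k\in C_x(R),\\
\psi(x_i)&=x_i+a_i,&&\forall i\in F_x(R),
\end{align*}
where each $a_i\in R^{\ge\deg x_i+1}$ is normal in $R$ and $a_ix_i^{-1}$ lies in the center of $R[E(R)^{-1}]$.
\end{theorem}

This is \cite[Theorem 4.2]{GY} without the assumption that $R$ is \emph{saturated}, i.e., that the quotient of $\Zset^N$ by the radical $\{f\mid\Om(f,-)=1\}$ is torsionfree. The proof occupies \S\ref{sproof}.

\begin{example}
Let $n\ge2$, let $\la\in\kx$ be a non-root of unity, and let $\mathbf p=(p_{ij})$ be any multiplicatively skew-symmetric $n\times n$ matrix. The multiparameter quantum matrix algebra $R=\OO_{\la,\mathbf p}(M_n(\KK))$ has generators $X_{ij}$ of degree $1$ and relations
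$$
X_{lm}X_{ij}=\begin{cases}
p_{li}p_{jm}X_{ij}X_{lm}+(\la-1)p_{li}X_{im}X_{lj}&(l>i,\ m>j),\\
\la p_{li}p_{jm}X_{ij}X_{lm}&(l>i,\ m\le j),\\
p_{jm}X_{ij}X_{lm}&(l=i,\ m>j).
\end{cases}
$$
With the generators in lexicographic order, it is a symmetric CGL extension (see \cite[\S6]{Jin}). It need not be saturated. For $n=2$, all values $\Om(e_{21}-e_{12},e_{ij})$ equal $\la p_{21}^2$, which may be a root of unity other than $1$.

The only prime generators are $X_{1n}$ and $X_{n1}$, and both occur in the relation between $X_{11}$ and $X_{nn}$. So $\CC(R)=R$, and $R$ has no nontrivial unipotent automorphisms. Jin shows that every automorphism of $R$ is the product of a unipotent and a graded one, and classifies the latter \cite[\S6 and Theorem 1.1]{Jin}. That classification therefore describes all of $\Aut(R)$, with no condition on $\mathbf p$.
\end{example}

\subsection{Proof of Theorem \ref{tmain}}
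\label{sproof}
We keep the hypotheses of the theorem. The first lemma produces central factors, and the second shows that they lie in $R$.

\begin{lemma}
\label{lpower}
For each $k\in[1,N]$ there exists $n\ge1$ such that $\psi^{\pm1}(x_k^n)\in Zx_k^n$.
\end{lemma}

\begin{proof}
Put $x:=x_k$ and $\theta:=x(-)x^{-1}$. For $j\ne k$, Eq.~\eqref{serre} can be written as
$$
(\theta-\la_{kj}q^i)(b_ix^{-i})=b_{i+1}x^{-i-1},\quad\forall i\in[0,r].
$$
The scalars $\la_{kj}q^i$ are distinct, so $\theta$ is diagonalizable on the span of the $b_ix^{-i}$. Thus $x_j=b_0$ is a sum of eigenvectors $ux^{-r}$, with each $u$ in the span of the $b_ix^{r-i}$. These $u$ are $\theta$-eigenvectors in $R$, homogeneous of degree $\deg x_j+r\deg x$.

Let $u_1,\dots,u_s$ be the elements $u$ obtained for all $j\neq k$, together with $x$. Their eigenvalues generate a finitely generated subgroup of $\kx$. Let $n$ be the order of its torsion subgroup, and put $y:=x^n$. Then condition (a) of Proposition \ref{pconj} holds. So does (b), because $x^{-1}=x^{n-1}y^{-1}$. Apply the proposition to $\psi$ and to $\psi^{-1}$.
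\end{proof}

\begin{lemma}
\label{lintegral}
Let $k\notin P_x(R)$ and $z\in Z$. If $x_k^nz\in R$ for some $n\ge1$, then $z\in R$.
\end{lemma}

\begin{proof}
Put $x:=x_k$ and $g:=x^nz$. Since $k\notin P_x(R)$, there is an index $j$ for which $r\ge1$ in Lemma \ref{lserre}. With $a:=b_{r-1}$, $b:=b_r$ and $\mu:=\la_{kj}q^{r-1}$, we have $xa-\mu ax=b$ and $xb=\mu q\,bx$. Hence
$$
x^na-\mu^nax^n=\sum_{i=0}^{n-1}\mu^ix^{n-1-i}bx^i=c\,x^{n-1}b,
\qquad c:=\sum_{i=0}^{n-1}q^{-i}\ne0.
$$
Multiplying on the left by $xz$ gives $c\,gb=x(ga-\mu^nag)\in xR$. By Lemma \ref{llead}(a), $g\in xR$, that is, $x^{n-1}z\in R$. Repeating the argument gives $z\in R$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tmain}}]
First let $k\notin P_x(R)$. By Lemmas \ref{lpower} and \ref{lintegral}, some power $y=x_k^n$ with $n \ge 1$ satisfies $\psi(y)=yz$ and $\psi^{-1}(y)=yz'$ with $z,z'\in R$. Then $y=\psi(yz')=yz\psi(z')$, so $z\psi(z')=1$. Since $R$ is a connected graded domain, $z$ is a scalar, and $z=1$ by unipotence. Now \eqref{factor} gives $\psi(x_k)=x_k$.

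Next let $i\in P_x(R)$, and put $a_i:=\psi(x_i)-x_i\in R^{\ge\deg x_i+1}$. Define $\theta\in\Aut(R)$ by $x_ia=\theta(a)x_i$. Lemma \ref{lnormal}, with $G=R$, gives $a_ia=\theta(a)a_i$ for all $a\in R$. So $a_i$ is normal, and the element $a_ix_i^{-1}$ of $R[E(R)^{-1}]$ is central. This proves the assertion about $F_x(R)$. It also shows, together with the first paragraph, that $\psi(x^m)\in Zx^m$ for every monomial $x^m$.

Finally let $i\in P_x(R)\cap C_x(R)$. Then $x_i$ is involved in some $Q_{kj}$ with $j,k\notin P_x(R)$. Write $Q_{kj}=\sum_{m\in M}c_mx^m$ with all $c_m\in\kx$. These monomials have the same $\HH$-eigenvalue as $x_kx_j$. Since $\psi$ fixes $x_j$ and $x_k$, it fixes $Q_{kj}$, and so
$$
\sum_{m\in M}c_m\bigl(\psi(x^m)-x^m\bigr)=0.
$$
By Lemma \ref{llead}(b), $\psi(x^m)=x^m$ for every $m\in M$. One of these monomials has $x_i$ as a factor, so $\psi(x_i)=x_i$ by \eqref{factor}.
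\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Alev and M. Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra \textbf{20} (1992), 1787--1802.

\bibitem{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem{Di} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France \textbf{96} (1968), 209--242.

\bibitem{GY} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in: Commutative Algebra and Noncommutative Algebraic Geometry, II, MSRI Publ. \textbf{68}, Cambridge Univ. Press, 2015. Cited with the numbering of arXiv:1311.0278.

\bibitem{GY-UFD} K. R. Goodearl and M. T. Yakimov, \emph{From quantum Ore extensions to quantum tori via noncommutative UFDs}, Adv. Math. \textbf{300} (2016), 672--716.

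\bibitem{Jin} H. Jin, \emph{Graded automorphisms of multiparameter quantum matrix algebras}, preprint (2026), arXiv:2610.39366.

\bibitem{JM} G. Johnson and H. Melikyan, \emph{On automorphisms of quantum Schubert cells}, arXiv:2302.11625.

\bibitem{LL1} S. Launois and T. H. Lenagan, \emph{Primitive ideals and automorphisms of quantum matrices}, Algebr. Represent. Theory \textbf{10} (2007), 339--365.

\bibitem{LL2} S. Launois and T. H. Lenagan, \emph{The automorphism group of the quantum grassmannian}, arXiv:2301.06865.

\bibitem{LLR} S. Launois, T. H. Lenagan, and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. (2) \textbf{74} (2006), 321--340.

\bibitem{Y-LL} M. Yakimov, \emph{The Launois--Lenagan conjecture}, J. Algebra \textbf{392} (2013), 1--9.

\bibitem{Y-AD} M. Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. (N.S.) \textbf{20} (2014), 421--464.

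\end{thebibliography}

\end{document}
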